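\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ric}{\mathrm{r}}
\newcommand{\sca}{\mathrm{s}}
\newcommand{\vz}{\mathcal{V}}
\newcommand{\hz}{\mathcal{H}}

\begin{document}

\title[Weakly Einstein K\"ahler surfaces]{On weakly Einstein K\"ahler surfaces
with geodesic holomorphic gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derdzinski, Euh, Kim and Park showed that a compact non-Einstein weakly
Einstein K\"ahler surface admitting a nonconstant transnormal function with a
holomorphic gradient is a quotient of the product of a sphere and a hyperbolic
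plane. We give a short, self-contained proof, free of classification theorems
and numerical estimates. The curvature is read off from a Killing field, and
compactness is used through a monotone energy along a single gradient curve.
\end{abstract}

\maketitle

\section{Introduction}\label{in}
In the terminology of Euh, Park and Sekigawa \cite{EPS}, a Riemannian
four-manifold is \emph{weakly Einstein} if the tensor
$T_{ij}=R_{ikpq}R_j{}^{kpq}$ is proportional to the metric at each point. A
function $\tau$ with the gradient $v$ is \emph{transnormal} if $\nabla_vv$ is
proportional to $v$ wherever $v\ne0$, so that the integral curves of $v$ are
geodesics up to a change of parameter. It is \emph{isoparametric} if, in
addition, $\Delta\tau$ is a function of $\tau$ near every point with $v\ne0$.

We give new proofs of two results of Derdzinski, Euh, Kim and Park
\cite[Theorems 1.3 and 1.4]{DEKP}. The first is local, and serves as a step
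towards the second, which is their classification in the compact case.

\begin{thm}\label{local}
If a transnormal function on a weakly Einstein K\"ahler surface has a
holomorphic gradient, then it is isoparametric.
\end{thm}

\begin{thm}\label{main}
Suppose that a compact K\"ahler surface is weakly Einstein but not Einstein,
and admits a nonconstant transnormal function with a holomorphic gradient. Then
it is biholomorphically isometric to $(S^2\times H^2)/\Gamma$, where the sphere
$S^2$ and the hyperbolic plane $H^2$ have opposite constant Gaussian
curvatures, and $\Gamma$ is a discrete group of holomorphic isometries acting
freely.
\end{thm}

Remark~\ref{which} identifies the quotients that actually occur.

The proofs in \cite{DEKP} begin with the structure theory of Derdzinski
\cite{D12} and Derdzinski and Maschler \cite{DM03,DM06}, which provides model
metrics. Their curvature is computed, the resulting differential equation is
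solved, and the boundary conditions are excluded by \cite[Lemma 10.1]{DEKP},
whose proof relies on numerical evaluations.

Here no model metric is constructed. The Killing field $Jv$ determines the
curvature tensor except for one component, and the weakly Einstein condition
yields the two scalar equations (\ref{key}). These imply Theorem~\ref{local}.
Along an integral curve of $v$ they then lead, outside the Einstein and product
cases, to a damped oscillator. Its energy has to drop, which compactness does
not allow.

Several ingredients come from the papers just cited. The functions
$Q,\psi,\phi$ of Sect.\,\ref{ct}, the identities (\ref{der}) and (\ref{bia}),
and the boundary condition $|\psi_+|=|\psi_-|$ of Sect.\,\ref{me} all have
counterparts in \cite{DM03,DM06,D12}; we prove what we need. The use of a
quintic polynomial in Sect.\,\ref{pl} is adapted from \cite[Sect.\,8]{DEKP}.
The energy is the textbook Lyapunov function of a damped oscillator. Whether
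Theorem~\ref{main} holds without the function $\tau$ is a question raised in
\cite{DEKP}, which we do not address. For the scalar-flat case, see
\cite[Theorem A]{DKP}.

\section{Notation and preliminaries}\label{pr}
Manifolds are connected and all data are smooth. For a K\"ahler surface
$(M,g,J)$ we write $\ric$, $\ric_0$ and $\sca$ for the Ricci tensor, its
traceless part and the scalar curvature, and $d_w$ for the derivative in the
direction of $w$. Our sign convention is
$R(w,w')=\nabla_{[w,w']}-[\nabla_w,\nabla_{w'}]$. The metric identifies vectors
with $1$-forms, and a skew-adjoint endomorphism $A$ with the $2$-form
$g(A\,\cdot\,,\cdot\,)$.

A \emph{unitary frame} is an orthonormal basis $e_1,\dots,e_4$ with $e_2=Je_1$
and $e_4=Je_3$. We set $e_{ij}=e_i\wedge e_j$ and declare the $e_{ij}$ with
$i<j$ to be orthonormal. Thus $J=e_{12}+e_{34}$. Let
$R_{ij}=R(e_i,e_j)=\sum_{k<l}R_{ijkl}e_{kl}$, so that the $R_{ijij}$ are
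sectional curvatures. Since $R(J\,\cdot\,,J\,\cdot\,)=R$,
\begin{equation}\label{kah}
R_{13}=R_{24},\qquad R_{14}=-R_{23}.
\end{equation}

\begin{lem}\label{alg}
In any unitary frame of a weakly Einstein K\"ahler surface,
\[
|R_{12}|^2=|R_{34}|^2,\qquad\langle R_{23},R_{12}+R_{34}\rangle=0.
\]
\end{lem}

\begin{proof}
We have $T_{ij}=2\sum_k\langle R_{ik},R_{jk}\rangle$. By (\ref{kah}),
$T_{11}-T_{33}=2(|R_{12}|^2-|R_{34}|^2)$ and
$T_{13}=-2\langle R_{23},R_{12}+R_{34}\rangle$.
\end{proof}

We also use the standard identity \cite{Kos}, valid for any Killing field $u$
and any vector $w$:
\begin{equation}\label{kos}
R(u,w)=\nabla_w(\nabla u).
\end{equation}

\begin{rem}\label{per}
A Killing field, or an isometry, is determined by its $1$-jet at one point. In
particular, the zeros of a nontrivial Killing field form a nowhere dense set.
Suppose next that a complete Killing field $u$ vanishes at a point $p$, where
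$\nabla u=\psi e_{12}$ for some $\psi\in\mathbb R$ and some unitary frame. The
time $t$ map of its flow fixes $p$ and has the differential $\exp(t\psi e_{12})$
there. Hence this map is the identity of $M$ if and only if
$t\psi\in2\pi\mathbb Z$. Consequently, \emph{$|\psi|$ is the same at all such
points $p$}.
\end{rem}

\section{The curvature tensor}\label{ct}
From now on $\tau$ is a nonconstant transnormal function on a weakly Einstein
K\"ahler surface $(M,g,J)$, and its gradient $v$ is holomorphic. This means
that the self-adjoint operator $\nabla v$ commutes with $J$, and so $u=Jv$ is a
Killing field. The open set $M'$ on which $v\ne0$ is dense, by
Remark~\ref{per}. On $M'$ let
\[
Q=g(v,v),\qquad\vz=\mathrm{Span}(v,u),\qquad\hz=\vz^\perp.
\]
As $v$ is an eigenvector of $\nabla v$, there are real functions $\psi,\phi$ on
$M'$ such that $\nabla v$ acts as $\psi$ on $\vz$ and as $\phi$ on $\hz$. Since
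$dQ=2\psi\,d\tau$, both $Q$ and $\psi$ are, locally, functions of $\tau$. With
$\xi$ denoting the $\hz$-component of $\nabla\phi$, we define
\begin{equation}\label{abc}
a=-\frac{d\psi}{d\tau},\qquad b=\frac{2\phi(\phi-\psi)}{Q},\qquad
m=\frac{|\xi|}{\sqrt Q},
\end{equation}
and let $c$ be the sectional curvature of $\hz$. At each point of $M'$ we use a
unitary frame with $e_1=v/\sqrt Q$ and $\xi=|\xi|e_3$. (Only $e_1$ and $e_2$
will be differentiated.)

\begin{lem}\label{cur}
On $M'$ one has
\begin{equation}\label{rij}
\begin{aligned}
R_{12}&=ae_{12}+be_{34},&
R_{34}&=be_{12}+ce_{34}+m(e_{23}-e_{14}),\\
R_{24}&=\tfrac b2(e_{13}+e_{24}),\qquad&
R_{23}&=me_{34}+\tfrac b2(e_{23}-e_{14}),
\end{aligned}
\end{equation}
as well as $d_u\phi=0$ and
\begin{equation}\label{der}
d_vQ=2\psi Q,\qquad d_v\psi=-aQ,\qquad d_v\phi=2\phi(\psi-\phi).
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla u=J\nabla v=\phi J+(\psi-\phi)e_{12}$, formula (\ref{kos}) reads
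\begin{equation}\label{ruw}
\sqrt Q\,R(e_2,w)=(d_w\psi)e_{12}+(d_w\phi)e_{34}+(\psi-\phi)\nabla_we_{12}.
\end{equation}
If $w\in\vz$, then $\nabla_wv$ and $\nabla_wu$ lie in $\vz$. If $w\in\hz$, then
$\nabla_wv=\phi w$, $\nabla_wu=\phi Jw$ and $d_wQ=d_w\psi=0$. Therefore
\begin{equation}\label{par}
\nabla_we_{12}=0\ \text{ for }w\in\vz,\qquad
\nabla_we_{12}=\frac{\phi}{\sqrt Q}\,(w\wedge e_2+e_1\wedge Jw)\ \text{ for }
w\in\hz.
\end{equation}
Now (\ref{ruw}) with $w=e_3$ and $w=e_4$ gives $R_{23}$ and $R_{24}$. With
$w=e_2$ it gives $d_u\phi=0$, and with $w=e_1$ it gives
$R_{12}=ae_{12}-Q^{-1}(d_v\phi)e_{34}$. By the first Bianchi identity,
$R_{1234}=R_{2413}-R_{2314}=b$. This proves the formula for $R_{12}$ and the
last equality in (\ref{der}); the other two are immediate from the definitions.
Finally, $R_{34}$ is obtained from (\ref{kah}) and the symmetry
$R_{34kl}=R_{kl34}$.
\end{proof}

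Substituting (\ref{rij}) in Lemma~\ref{alg}, we get
\begin{equation}\label{key}
a^2=c^2+2m^2,\qquad(2b+c)\,m=0.
\end{equation}

\section{Proof of Theorem~\ref{local}}\label{pl}
As $\Delta\tau=2\psi+2\phi$ and $d_u\phi=0$, it suffices to show that
$N=|\xi|^2$ vanishes on $M'$. By (\ref{par}), $\nabla_v$ preserves $\vz$ and
$\hz$. Using the symmetry of the Hessian of $\phi$, then (\ref{der}) and the
relations $d_\xi\psi=0$, $d_\xi\phi=N$, we obtain
\begin{equation}\label{dvn}
\tfrac12\,d_vN=g(\nabla_v\nabla\phi,\xi)
=d_\xi d_v\phi-g(\nabla\phi,\nabla_\xi v)=(2\psi-5\phi)N.
\end{equation}
Suppose that $N>0$ on a nonempty open set $U\subseteq M'$, chosen so small that
$Q,\psi,a$ are functions of $\tau$ on $U$. There $c=-2b$ by (\ref{key}), and so
\[
N=Qm^2=\tfrac12Q(a^2-4b^2)=\tfrac12Qa^2-8Q^{-1}\phi^2(\phi-\psi)^2.
\]
This is a quartic polynomial in $\phi$, with coefficients depending only on
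$\tau$ and the leading term $-8Q^{-1}\phi^4$. Since $d_v\tau=Q$ and
$d_v\phi=2\psi\phi-2\phi^2$, the expression $d_vN-(4\psi-10\phi)N$ is a quintic
polynomial of the same kind, with the leading term
\[
(64-80)\,Q^{-1}\phi^5=-16\,Q^{-1}\phi^5.
\]
It vanishes by (\ref{dvn}). Thus $\phi$ assumes at most five values on each
level set of $\tau$ in $U$. However, along an integral curve of $\xi$ in $U$
the function $\tau$ is constant, while $\phi$ is strictly increasing. This
contradiction completes the proof.\qed

\section{A monotone energy}\label{me}
We now know that $m=0$ on $M'$. By (\ref{rij}) and (\ref{key}), $\ric$ acts as
$\mu$ on $\vz$ and as $\lambda$ on $\hz$, where
\begin{equation}\label{eig}
\mu=a+b,\qquad\lambda=b+c,\qquad a^2=c^2.
\end{equation}
In particular, $a=-c\ne0$ at the points of $M'$ where $\ric_0\ne0$. The
contracted Bianchi identity gives
$\mathrm{div}(\ric\,v)=\frac12d_v\sca+\mathrm{tr}(\ric\circ\nabla v)$, that is,
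$d_v\mu+2\mu(\psi+\phi)=d_v(\mu+\lambda)+2\mu\psi+2\lambda\phi$. Hence
\begin{equation}\label{bia}
d_v\lambda=2\phi(\mu-\lambda).
\end{equation}

\begin{lem}\label{phi}
If $M$ is compact, then $\phi=0$ at every point of $M'$ where $\ric_0\ne0$.
\end{lem}

\begin{proof}
Suppose that $\phi$ and $\ric_0$ are both nonzero at $p\in M'$. Replacing
$\tau$ by $-\tau$ if necessary, we may assume that $\phi(p)>0$. We restrict all
functions to the integral curve $\mathbb R\ni t\mapsto p(t)\in M'$ of $v$ with
$p(0)=p$. By (\ref{der}), $\phi$ satisfies a homogeneous linear equation along
this curve, and so it stays positive. Let $(\ )'=(2\phi)^{-1}d/dt$, which is
the derivative with respect to a new, increasing parameter, and set
\[
x=\frac{Q}{2\phi},\qquad y=\psi-\phi=-xb,\qquad z=xc,\qquad E=2y^2+z^2.
\]
From (\ref{der}) we get $x'=\tau'=x$, $\phi'=y$ and $\psi'=-xa$. Also,
(\ref{bia}) gives $(x\lambda)'=x\mu$, that is, $z'-y'=xa-y$. Thus
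\begin{equation}\label{sys}
y'=-y-xa,\qquad z'=-2y,\qquad|xa|=|z|,
\end{equation}
the last equality being due to (\ref{eig}). Note that both $x-\tau$ and
$z+2\phi$ are constant.

\smallskip
\emph{The energy $E$ drops.} By (\ref{sys}), $E'=-4y^2-4y(xa+z)$, so that
$|E'|\le4E$. As $z\ne0$ at $p$, it follows that $E>0$ along the whole curve.
Hence $z'=-2y\ne0$ at every zero of $z$. By l'H\^opital's rule, $xa/z$ extends
continuously across these simple zeros. Its only possible values are $\pm1$,
and it equals $-1$ at $p$. Therefore $xa=-z$ everywhere, and
\begin{equation}\label{osc}
y'=z-y,\qquad z'=-2y,\qquad E'=-4y^2.
\end{equation}
Here $y$ is not identically zero, or else $z$ would be. So the limits $E_\pm$
of $E$ as $t\to\pm\infty$ satisfy
\begin{equation}\label{drp}
E_->E_+\ge0.
\end{equation}

\smallskip
\emph{Compactness prevents the drop.} Since $x-\tau$ is constant, $x$ is
increasing and bounded, with limits $x_\pm$ such that $0\le x_-<x_+$. The
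curvature components $b$ and $c$ are bounded as well. If $x_-=0$, then
$E=x^2(2b^2+c^2)$ gives $E_-=0$, contrary to (\ref{drp}). Thus $x_->0$.

As $d\tau/dt=Q$ and $\tau$ is bounded, there are two sequences of values of
$t$, tending to $+\infty$ and $-\infty$, along which $Q\to0$. Along them
$\phi=Q/(2x)\to0$. Passing to subsequences, we may assume that $p(t)$ tends to
a zero $p_\pm$ of $u$, that our unitary frames converge, and that
$\psi\to\psi_\pm$. Since $\nabla u=\psi e_{12}+\phi e_{34}$, we have
$\nabla u=\psi_\pm e_{12}$ at $p_\pm$, and Remark~\ref{per} shows that
$|\psi_+|=|\psi_-|$. Along the same sequences $y\to\psi_\pm$ and $z\to C$,
where $C$ is the constant $z+2\phi$. Consequently,
\[
E_-=2\psi_-^2+C^2=2\psi_+^2+C^2=E_+,
\]
which again contradicts (\ref{drp}).
\end{proof}

\begin{rem}
With $\gamma=\tau-x$, the equality $xa=-z$ becomes
$(\tau-\gamma)^2\,d^2Q/d\tau^2+2Q=2C(\tau-\gamma)$, which is the equation solved
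in \cite[Sect.\,9]{DEKP}. The energy also proves \cite[Lemma 10.1]{DEKP}
directly. Namely, for $F(\alpha)=e^{-k\alpha}\sin\alpha$ with $k>0$, the
function $(dF/d\alpha)^2+(1+k^2)F^2$ has the derivative $-4k(dF/d\alpha)^2$,
and so it is strictly decreasing. The pair $(|F|,|dF/d\alpha|)$ therefore
never assumes the same value twice.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{pm}
Let $U$ be a connected component of the nonempty open set on which
$\ric_0\ne0$. On $U\cap M'$ we have $\phi=0$ by Lemma~\ref{phi}. Hence $b=0$
there, $\vz$ and $\hz$ are parallel by (\ref{par}), and $\mu=-\lambda=a$ by
(\ref{eig}). Now (\ref{bia}) gives $d_va=0$. Being locally a function of
$\tau$, $a$ is thus locally constant. Therefore $\nabla\ric=0$ and $\sca=0$ on
$U\cap M'$, and, by density, on $U$.

It follows that $|\ric_0|$ is a positive constant on $U$, and so $U$ is closed.
Thus $U=M$, and $\ric$ is parallel, with double eigenvalues $\kappa$ and
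$-\kappa$ for some $\kappa>0$. By de Rham's theorem \cite[Ch.\,IV, Sect.\,6]{KN},
a complete simply connected Riemannian manifold with two complementary,
orthogonal, parallel distributions is the Riemannian product of their leaves.
The universal covering of $M$ is therefore a product of two complete simply
connected surfaces with the Gaussian curvatures $\kappa$ and $-\kappa$, that
is, $S^2\times H^2$. As $J$ is parallel and commutes with $\ric$, it lifts to
the product of the complex structures of the factors, suitably oriented. The
deck transformations are holomorphic isometries, which completes the
proof.\qed

\begin{rem}\label{which}
Every compact quotient $(S^2\times H^2)/\Gamma$ as in Theorem~\ref{main} is
non-Einstein and weakly Einstein, with $T=2\kappa^2g$. It admits a function
$\tau$ of the required kind if and only if $\Gamma$ preserves a height function
of $S^2\subseteq\mathbb R^3$, as happens for the product of $S^2$ with a closed
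hyperbolic surface.

In fact, an invariant height function descends to such a $\tau$. Conversely,
given $\tau$, we saw that $\vz$ is the eigendistribution of $\ric$ for the
eigenvalue $a=\pm\kappa$. Along an integral curve of $v$ in $M'$, the positive
function $Q$ satisfies $d^2Q/d\tau^2=-2a$ and comes arbitrarily close to $0$ at
both ends, so that $a>0$. Thus $\tau$ lifts to a function on the factor $S^2$
with a holomorphic gradient, which is an affine function of a height function.
\end{rem}

\end{document}
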